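\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Finite time blow-up and two thresholds\\ in the critical Gierer--Meinhardt system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Gierer--Meinhardt activator-inhibitor system, whose reaction terms are $u^p/v^q$ and $u^r/v^s$, under the usual condition $(p-1)/r<q/(s+1)$. Its solutions are known to be global when $p-1<r$, while some of them blow up when $p-1>r$.

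We prove that global existence does not extend to the remaining case $p-1=r$, although all spatially constant solutions are then global. For every $p\ge2$ and $s\ge0$, if the inhibitor diffuses fast enough and $q$ is large, we construct a solution on an interval that blows up in finite time, and we determine its rate. The singularity is carried by an accelerating front. We also show that a very large amount of activator shuts down its own growth. As a result, with a sufficient source of inhibitor, one family of initial data may give global solutions at small and at large amplitudes, and blow-up at an intermediate one.
\end{abstract}

\section{Introduction}\label{s:intro}

We consider positive solutions $(u,v)=(u,v)(t,x)$ of the system
\begin{equation}\label{eq:GM}
\begin{cases}
\partial_t u=d_1\Delta u-u+\dfrac{u^p}{v^q}+\varrho_1, & t>0,\ x\in\Omega,\\[2mm]
\tau\partial_t v=d_2\Delta v-v+\dfrac{u^r}{v^s}+\varrho_2, & t>0,\ x\in\Omega,
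\end{cases}
\end{equation}
with homogeneous Neumann conditions, in a smooth bounded domain $\Omega\subset\R^n$. Here $d_1,d_2,\tau>0$ and $\varrho_1,\varrho_2\ge0$ are constants. The exponents satisfy $p>1$, $q,r>0$, $s\ge0$ and
\begin{equation}\label{eq:turing}
\frac{p-1}{r}<\frac{q}{s+1}.
\end{equation}

\paragraph{Biological context and motivation.}
System \eqref{eq:GM} was proposed in \cite{GM} as a model of morphogenesis. The activator $u$ stimulates its own production and that of an inhibitor $v$, which diffuses faster. Condition \eqref{eq:turing} says that inhibition eventually prevails over self-activation. Whether it always prevails soon enough to prevent a singularity is a basic question on the model, made difficult by the lack of a comparison principle.

\paragraph{What is known on global existence.}
Rothe \cite{Rot} treated $(p,q,r,s)=(2,1,2,0)$ in dimension three, and Masuda and Takahashi \cite{MT} the range $(p-1)/r<2/(n+2)$. By the works of Li, Chen and Qin \cite{LCQ} and of Jiang \cite{Jia}, all solutions are global as soon as $p-1<r$. When $p-1>r$, there are spatially constant solutions that blow up \cite{LCQ,NST}. This leaves the critical case
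\[
p-1=r,\qquad q>s+1,
\]
see the account in \cite{Ni}. Sufficient conditions for global existence in this case were given by Li, Peng and Song \cite{LPS}. They also considered equality in \eqref{eq:turing}, a different borderline which is the subject of the recent work \cite{SS}. To our knowledge, it has remained open whether all solutions are global in the critical case. Blow-up induced by diffusion is known for two degenerate versions of \eqref{eq:GM}, namely $d_1=0$ \cite{KSZ} and the shadow limit $d_2=\infty$ \cite{DKZ,LN}.

\paragraph{The overshoot mechanism \cite{ACR}.}
Our starting point comes from another model. Alfaro, Chane Ki Chune and Roques \cite{ACR} showed that, in a bistable equation with nonlocal competition, too large initial data lead to extinction. Their argument bounds the competition term from below by means of its own equation. This bound is then inserted in a scalar supersolution, which takes the solution past a threshold beyond which its fate is known.

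The critical case of \eqref{eq:GM} has the same feature. Let $m:=q-s-1>0$. For the dominant kinetics $u'=u^pv^{-q}$, $\tau v'=u^rv^{-s}$,
\begin{equation}\label{eq:first-integral}
\log u+\frac{\tau}{m}\,v^{-m}\ \text{ is constant},\qquad \tau v(t)^{s+1}\ge (s+1)\,u(0)^r\,t .
\end{equation}
However large it is, the activator is thus multiplied by a bounded factor, and is then stopped by the inhibitor it has produced. Along spatially constant solutions of the full system, the derivative of $\log(1+u)+\frac\tau m v^{-m}$ is at most $\varrho_1+v^{-m}$, so these solutions are global.

\paragraph{New phenomena.}
The overshoot only protects places where the activator has already been large. Diffusion can carry the amplified activator to a neighbouring place, where it is amplified again. We show that this produces a traveling front, for a particular level $v_\infty$ of the inhibitor ahead. By scaling, there is such a front of any width $\lambda$, with speed $\lambda^{-1}$ and height of order $\lambda^{-2/r}$.

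We send this front towards a point where the inhibitor crosses the level $v_\infty$ with a suitable slope. Let $\delta$ be the distance to this point. If $r\le4$, for instance, the front then shrinks like $\lambda\approx\delta^2$ and arrives at a finite time $T$, with $\delta\approx(T-t)^{1/3}$. Since $\delta\gg\sqrt{T-t}$, the inhibitor produced by the front cannot get there first, and blow-up occurs. Behind the front the solution is large and far from the front profile. This region is controlled by the argument of \cite{ACR}, see Lemma~\ref{lem:outer}.

\paragraph{Organization of the paper.}
The results are collected in Section~\ref{s:results}. The front is constructed in Section~\ref{s:front}, where its spectrum is also studied. Section~\ref{s:proofs} contains the proofs of global existence and of blow-up.

\section{Assumptions and main results}\label{s:results}

The following two assumptions are in force in the whole paper.

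\begin{ass}[Critical exponents]
We suppose $r=p-1>0$, $s\ge0$ and $q>s+1$.
\end{ass}

\begin{ass}[Initial data]
The functions $u_0$ and $v_0$ are continuous and positive on $\overline\Omega$.
\end{ass}

The Cauchy problem then has a unique maximal solution, which is positive, and classical for $t>0$. We have $v\ge e^{-t/\tau}\min v_0$. Hence the solution can be continued as long as $u$ stays bounded.

Let $(u^\sigma,v^\sigma)$ denote the solution starting from $(\sigma u_0,v_0)$, where $\sigma>0$. Small amplitudes are easily dealt with.

\begin{prop}[Global existence for small data]\label{prop:small}
If $\varrho_1=0$ and $\varrho_2>0$, there is $\sigma_*>0$ such that $(u^\sigma,v^\sigma)$ is global for $\sigma<\sigma_*$.
\end{prop}

The overshoot gives the same conclusion at the other end of the family.

\begin{thm}[Global existence for large data]\label{th:large}
There is $v_*>0$, depending only on $n,p,q,s,d_1,d_2,\tau$, with the following property. If $\varrho_2\ge v_*$, there is $\sigma^*>0$ such that $(u^\sigma,v^\sigma)$ is global for $\sigma>\sigma^*$.
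\end{thm}

We come to our main result. We write $A\asymp B$ when $A/B$ lies between two positive constants, and we set
\[
D:=\frac{d_2}{\tau d_1},\qquad \gamma:=\max\Big(2,\frac r2\Big),\qquad \kappa:=\frac{2\gamma}{r}=\max\Big(\frac4r,1\Big).
\]

\begin{thm}[Blow-up may occur]\label{th:main}
Let $p\ge2$ and $s\ge0$. There is $D_0=D_0(p)$ and, for each $D\ge D_0$, a number $q_0=q_0(p,s,D)$ such that the following holds for all $q\ge q_0$ and $\varrho_1,\varrho_2\ge0$. Let $\Omega$ be a bounded interval and $x_*\in\Omega$. There are smooth positive initial data for which the solution of \eqref{eq:GM} blows up at a finite time $T$. Moreover:
\begin{enumerate}
\item[(i)] $\|u(t,\cdot)\|_{L^\infty}\asymp(T-t)^{-\max\left(\frac{4}{3r},\frac{2}{r+2}\right)}$;
\item[(ii)] $u(t,x)\asymp|x-x_*|^{-\kappa}$ for $x\le x_*-C(T-t)^{1/(\gamma+1)}$, for some $C>0$;
\item[(iii)] $u$ and $v$ remain bounded in $\{t<T,\ x\ge x_*\}$.
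\end{enumerate}
\end{thm}

The global existence theorem of \cite{Jia,LCQ} therefore becomes false if $p-1<r$ is relaxed to $p-1\le r$. This is already so for the quadratic autocatalysis $p=2$, $r=1$, $s=0$, where the rate is $(T-t)^{-4/3}$. In all cases the rate is faster than the rate $(T-t)^{-1/r}$ of $u'=u^p$. By adding dummy variables, one also gets blow-up in cylinders of any dimension.

Putting the three results together, we see that blow-up is not monotone in the amount of activator.

\begin{cor}[Two thresholds]
Let the parameters and the data $(u_0,v_0)$ be as in Theorem~\ref{th:main}, with $\varrho_1=0$ and $\varrho_2\ge v_*$. There are $0<\sigma_*\le1\le\sigma^*<\infty$ such that $(u^\sigma,v^\sigma)$ is global for $\sigma<\sigma_*$ and for $\sigma>\sigma^*$, and blows up for $\sigma=1$.
\end{cor}

\begin{rem}
We do not classify all the critical parameters. The range $1<p<2$ is not covered, nor are moderate values of $q$ and $D$. We also make no claim about the stability of the blow-up, or about the other amplitudes in $[\sigma_*,\sigma^*]$.
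\end{rem}

\section{A traveling front and its spectrum}\label{s:front}

In this section $n=1$ and $r\ge1$. We divide $x$ by $\sqrt{d_1}$ and set
\[
v_\circ:=(\tau/q)^{1/m},\qquad a:=v_\circ^{-q/r}u,\qquad h:=q\,(v/v_\circ-1),\qquad k:=\frac q{s+1}.
\]
System \eqref{eq:GM} becomes, with new constants $\tilde\varrho_1,\tilde\varrho_2\ge0$,
\begin{equation}\label{eq:ah}
\begin{cases}
a_t=a_{xx}+a^pF(h)-a+\tilde\varrho_1,\\
h_t=Dh_{xx}+a^rG(h)-(h+q)/\tau+\tilde\varrho_2,
\end{cases}
\qquad
\begin{aligned}
F(h)&:=(1+h/q)^{-q},\\ G(h)&:=(1+h/q)^{-s}.
\end{aligned}
\end{equation}
A \emph{front} is a solution $W=(U,H)$ of
\begin{equation}\label{eq:front}
U''+U'+U^pF(H)=0,\qquad DH''+H'+U^rG(H)=0,\qquad y\in\R .
\end{equation}
We write $V:=U^rF(H)$. In \eqref{eq:front} we allow $q=\infty$, meaning $F(h)=e^{-h}$ and $G=1$.

Let $Q$ be the positive decaying solution of $Q''-\frac14Q+Q^p=0$, translated so that $e^{-y/2}Q\to(r/2)^{1/r}$ as $y\to-\infty$.

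\paragraph*{Proof outline.}
We obtain fronts by shooting from $y=-\infty$. For $q=\infty$ and $D\to\infty$, they converge to $e^{-y/2}Q$. The linearization around $Q$ is self-adjoint, and this allows us to exclude imaginary eigenvalues for large $D$. Such a separation of scales is classical for activator-inhibitor pulses \cite{DGK}. Large finite $q$ is then a regular perturbation.

\subsection{Existence}

We use the variable $\zeta:=\int_0^H dh/G(h)$. For finite $q$, we have $1+\zeta/k=(1+H/q)^{s+1}$.

\begin{lemma}\label{lem:front}
For $D\ge D_1(p)$ and $q_1(p,s,D)\le q\le\infty$, there is a nonempty set $\cF_{D,q}$ of fronts with the following properties. The constants $C>0$ and $\theta\in(0,\frac1{10})$ depend only on $p$.
\begin{enumerate}
\item[(i)] We have $C^{-1}\le(1+e^y)U\le C$, $|U'|\le U$, $0<-H'\le Ce^{-y_+/D}$, and $H_\infty:=H(+\infty)\ge-CD$. Moreover $\zeta\ge|y|/C$ for $y\le-C$.
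\item[(ii)] If $D$ is fixed and $q\to\infty$, any sequence of fronts in $\cF_{D,q}$ has a subsequence converging locally uniformly to an element of $\cF_{D,\infty}$.
\item[(iii)] If $q=\infty$ and $\beta:=U(-\infty)^r$, then
\[
V+|U'|\le Ce^{-3\theta|y|},\qquad |H'+\beta e^{-y_+/D}|\le CD^{-1}e^{-y_+/D}.
\]
As $D\to\infty$, we have $\beta\to r/2$, and $U\to e^{-y/2}Q$, $V\to Q^r$ in $C^1_{\rm loc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $D\ge2$ and $k\ge3$. With $\mu:=-U'/U$, $P:=U^r$ and $\nu:=-\zeta'$, system \eqref{eq:front} reads
\begin{equation}\label{eq:ode}
\mu'=\mu^2-\mu+PF,\qquad P'=-r\mu P,\qquad D\nu'=P-\nu+D\nu^2G',
\end{equation}
where $F=(1+\zeta/k)^{-k}$ and $G'=G'(H)=-\frac sq(1+\zeta/k)^{-1}$.

\medskip\noindent\textbf{Step 1: Orbits coming from $-\infty$.}
Let $\beta\in[0.45r,0.55r]$. We take $\zeta\in[\zeta_0,\infty)$ as the independent variable, and set $K_c\phi(\zeta):=c^{-1}\int_\zeta^\infty e^{(\zeta-z)/c}\phi(z)\,dz$. Then \eqref{eq:ode} follows from
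\begin{gather*}
\mu=K_\beta\Big[\frac{(\nu-\beta)\mu+\beta\mu^2+\beta PF}{\nu}\Big],\qquad P=\beta-\int_\zeta^\infty\frac{r\mu P}{\nu},\\
\nu=\beta+K_{D\beta}\Big[\frac{(\nu-\beta)^2+\beta(P-\beta)}{\nu}+D\beta\nu G'\Big].
\end{gather*}
Each $K_c$ is an average over $[\zeta,\infty)$, and $F\le27\zeta^{-3}$. Therefore, for $\zeta_0$ large and $Ds/q$ small, the right-hand sides define a contraction on a small ball for
\[
\|\zeta^2\mu\|_\infty+4\|P-\beta\|_\infty+\|\nu-\beta\|_\infty,
\]
uniformly in $D$. The fixed point is continuous in $(\beta,1/q)$. For $q=\infty$ and $D\to\infty$, it converges to the solution of the first two equations with $\nu\equiv\beta$, because $\|K_{D\beta}[1/\zeta]\|_\infty\to0$. We call this the \emph{limit problem}.

We fix the origin of $y$ by $\zeta(-\zeta_0/\beta)=\zeta_0$, and continue the orbit forward by \eqref{eq:ode}. Since $(e^yU')'=-e^yVU$, we have $\mu>0$ and $P\le\beta$. The third equation in \eqref{eq:ode} preserves $0<\nu\le0.6r$.

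\medskip\noindent\textbf{Step 2: An exit set.}
In the limit problem $H=-\beta y$. With $\rho:=\beta/r$, the function $\tilde Q:=e^{\rho y}U$ solves
\[
\tilde Q''+(1-2\rho)\tilde Q'-\rho(1-\rho)\tilde Q+\tilde Q^p=0,\qquad V=\tilde Q^r .
\]
For $\rho=\frac12$ we get $\tilde Q=Q$, so there is $y_1$ such that $0.95<\mu(y_1)<1$ and $V(y_1)<0.05$. These inequalities persist for $\beta$ in a small interval $[\beta_-,\beta_+]$ around $r/2$, for $D$ large, and then $q$ large.

Let $y\ge y_1$. As long as $0.9\le\mu\le1$, we have $P\le Ce^{-0.9y}$. Hence $\nu\le Ce^{-y/D}$ and $\zeta\ge-CD$. For $q$ large this gives $1+\zeta/k\ge0.9$, so that
\[
V'/V=\nu/(1+\zeta/k)-r\mu\le-0.2r .
\]
In particular $\mu'>0$ if $\mu=1$, and $\mu'<0$ if $\mu=0.9$. Leaving $[0.9,1]$ through a given end is thus an open condition on the parameters. We let $\cF_{D,q}$ consist of the orbits with $\beta\in[\beta_-,\beta_+]$ that never leave.

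\medskip\noindent\textbf{Step 3: Shooting.}
In the limit problem, the energy
\[
\mathcal E:=\tilde Q^2\Big[\frac{(\mu-\rho)^2}2-\frac{\rho(1-\rho)}2+\frac V{p+1}\Big]
\]
satisfies $\mathcal E(-\infty)=0$ and $\mathcal E'=(2\rho-1)\tilde Q'^2$. It tends to $0$ on an orbit that never leaves, which forces $\rho=\frac12$. For $\rho$ close to $\frac12$, it is negative at an exit through $0.9$. For $\rho<\frac12$, it is positive at an exit through $1$. So the orbit of $\beta_+$ leaves through $1$, and that of $\beta_-$ through $0.9$. The same is true for $D$ large and then $q$ large, and $\cF_{D,q}\ne\emptyset$ by connectedness.

Never leaving is a closed condition. This gives (ii) and the limits in (iii). On an orbit that never leaves, $(1-\mu)'=\mu(1-\mu)-V$ implies $0\le1-\mu\le\int_y^\infty V$, which decays exponentially. Also $U+U'$ decreases to $0$, so $\mu<1$ everywhere. Together with Steps 1 and 2 this gives (i), and the bound on $V$ in (iii). The other bounds in (iii) follow from
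\[
U'(y)=-\int_{-\infty}^ye^{z-y}VU\,dz,\qquad H'(y)=-\frac1D\int_{-\infty}^ye^{(z-y)/D}U^r\,dz .\qedhere
\]
\end{proof}

\subsection{The linearized operator}

The linearization of \eqref{eq:front} at a front is
\[
\cL\binom fg:=\binom{f''+f'+pVf+U^pF'(H)\,g}{Dg''+g'+rU^{r-1}G(H)\,f+U^rG'(H)\,g}.
\]
Following Sattinger \cite{Sat}, we work in a weighted space. Let $0<\eta\le1/(2D)$ and $\varpi(y):=1+\log(1+e^{-y})$. Let $\cX$ be the space of pairs $(f,g)$ such that $e^{\eta y}f$ and $e^{\eta y}g/\varpi$ are continuous and vanish at $\pm\infty$. Its norm $\|\cdot\|$ is the sum of the sup norms of these two functions.

Conjugating by the weights gives an operator with bounded coefficients on $C_0(\R)^2$. Hence $\cL$ generates an analytic semigroup on $\cX$, and $\|\partial_ye^{t\cL}\|\le Ct^{-1/2}$ for $t\le1$. The limit operators at $\pm\infty$ are triangular, with diagonal entries $d(\partial_y-\eta)^2+\partial_y-\eta$ for $d=1,D$. Their spectra lie in $\{\operatorname{Re}\omega\le-\eta/2\}$. By \cite[Chapter 5, Theorem A.2]{Hen}, the spectrum of $\cL$ in $\{\operatorname{Re}\omega>-\eta/2\}$ consists of isolated eigenvalues of finite multiplicity.

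Translation and scaling provide two elements of $\cX$:
\[
Z_0:=(U',H'),\qquad Z_1:=\Big(\frac2rU+yU',\,yH'\Big),\qquad \cL Z_0=0,\qquad \cL Z_1=-Z_0 .
\]
We call the front \emph{nondegenerate} if the following two properties hold.
\begin{enumerate}
\item[\textbf{(S1)}] The spectrum of $\cL$ meets $i\R$ only at $0$, and the generalized kernel is spanned by $Z_0,Z_1$. We write the corresponding spectral projection as $\Pi_c\xi=\pi_0(\xi)Z_0+\pi_1(\xi)Z_1$.
\item[\textbf{(S2)}] We have $c_h:=\pi_1(\cL(0,1))\ne0$ and, if $r\ge4$, $c_a:=\pi_1(\cL(1,0))\ne0$.
\end{enumerate}
The constant pairs in \textbf{(S2)} are not in $\cX$, but their images are.

\begin{lemma}\label{lem:spectrum}
There is $D_0(p)\ge D_1(p)$ such that, for $D\ge D_0$ and $0<\eta\le1/(2D)$, all fronts in $\cF_{D,\infty}$ are nondegenerate.
\end{lemma}

\begin{proof}
Suppose the contrary along a sequence $D\to\infty$. We extract subsequences freely. Here $\cL(f,g)=(f''+f'+pVf-UVg,\ Dg''+g'+rU^{r-1}f)$.

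\medskip\noindent\textbf{Step 1: Reduction.}
There are $\omega\in i\R$, $b\in\mathbb C$ and $\xi=(f,g)$, with $(\xi,b)\neq0$, such that
\[
(\cL-\omega)\xi=bZ_1
\]
and one of the following holds:
\begin{enumerate}
\item[(a)] $\xi\in\cX$, $b=0$ and $D|\omega|\to\infty$;
\item[(b)] $\xi\in\cX$, $g(0)=0$ and $D\omega$ is bounded;
\item[(c)] $\xi\in\mathbb C(0,1)+\cX$, $g(0)=0$ and $\omega=b=0$;
\item[(d)] $\xi\in\mathbb C(1,0)+\cX$, $g(0)=0$, $\omega=b=0$ and $r\ge4$.
\end{enumerate}
Indeed, $(\cL-\omega)(Z_0-\omega Z_1)=\omega^2Z_1$ and $H'(0)\ne0$, so we can arrange $g(0)=0$ by subtracting a multiple of $Z_0-\omega Z_1$. If \textbf{(S1)} fails, then there is a nonzero imaginary eigenvalue, or the kernel is larger than $\mathbb CZ_0$, or $Z_1$ is in the range of $\cL$. This gives (a) or (b). If \textbf{(S1)} holds, the range of $\cL$ is $\ker\pi_1$, and the failure of \textbf{(S2)} gives (c) or (d). We normalize by
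\begin{equation}\label{eq:norm}
\sup_{y}e^{-\theta|y|}(|f|+|g|)+D|b|=1 .
\end{equation}

\medskip\noindent\textbf{Step 2: Representation.}
For $d=1,D$, define $A_d$ by $A_d(A_d+1)=d\omega$ and $\operatorname{Re}A_d\ge0$. We write $A:=A_D$. In our weighted spaces, the Green function of $\omega-d\partial_y^2-\partial_y$ is
\[
\Gamma_d(y)=\frac{e^{A_dy/d}\,\mathbf 1_{y<0}+e^{-(1+A_d)y/d}\,\mathbf 1_{y>0}}{1+2A_d}.
\]
Thus
\begin{equation}\label{eq:green}
f=\Gamma_1*\Big(pVf-UVg-b\big(\tfrac2rU+yU'\big)\Big),\qquad g=\Gamma_D*S,\qquad S:=rU^{r-1}f-byH'.
\end{equation}
A constant must be added to $g$ in case (c). In case (d) one must be added to $f$, and it is bounded by \eqref{eq:norm}. Evaluating $g$ and $g'$ at $0$ gives
\begin{align}
(1+A)g(0)+Dg'(0)&=I_+:=\int_0^\infty e^{-Ay/D}S\,dy\qquad\text{(except in case (c))},\label{eq:I+}\\
Ag(0)-Dg'(0)&=I_-:=\int_{-\infty}^0e^{(1+A)y/D}S\,dy.\label{eq:I-}
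\end{align}
Note that $pVf-UVg=O(e^{-2\theta|y|})$.

If $|\omega|\to\infty$, then \eqref{eq:green} gives $\|f\|_\infty\to0$. As $\|\Gamma_D\|_{L^1}\le C/|\omega|$, we also get $\|g\|_\infty\to0$, which contradicts \eqref{eq:norm}. So $\omega\to\omega_0\in i\R$.

Now $Dg''+g'=O(e^{\theta|y|})$. Hence $g'(0)$ is bounded, and
\begin{equation}\label{eq:affine}
|g(y)-g(0)-g'(0)y|\le CD^{-1}e^{\theta|y|}.
\end{equation}
By \eqref{eq:green}, $|f|+|f'|\le C(1+|b|\,|y|)$. Except in case (d), we also have $|f|+|f'|\le Ce^{-\theta y}$ for $y\ge0$. Therefore $(f,g)$ converges, in the norm of \eqref{eq:norm}, to a pair $(\bar f,\bar g)$ with $\bar f$ bounded, $\bar g$ affine, and
\begin{equation}\label{eq:limit}
\bar f''+\bar f'+pQ^r\bar f-\omega_0\bar f=e^{-y/2}Q^p\,\bar g .
\end{equation}

\medskip\noindent\textbf{Step 3: The case $\omega_0\ne0$.}
Here $b=0$ and $\operatorname{Re}A_1$ stays away from $0$. Then $f$ decays exponentially at both ends, uniformly, and $I_\pm=O(1)$. Since $|A|\asymp\sqrt D$, \eqref{eq:I+} and \eqref{eq:I-} give $\bar g=0$. A bounded solution of \eqref{eq:limit} is then $O(e^{-y})$ at $+\infty$. So $e^{y/2}\bar f$ is in $L^2$ and solves the eigenvalue equation of the self-adjoint operator $\partial_y^2-\frac14+pQ^r$ for the nonreal number $\omega_0$. Thus $\bar f=0$, which contradicts \eqref{eq:norm}.

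\medskip\noindent\textbf{Step 4: The cases (b), (c), (d).}
From now on $\omega\to0$. By \eqref{eq:green}, for some bounded number $f_-$,
\[
f(y)=f_-e^{A_1y}+O(e^{\theta y})+O\big(|b|(1+|y|)\big),\qquad y\le0 .
\]
In particular $f_-\to\bar f(-\infty)$. With Lemma~\ref{lem:front}(iii) we find
\begin{equation}\label{eq:I}
I_-=\frac{r\,U(-\infty)^{r-1}f_-\,D}{1+A+DA_1}+O(1+|b|D^2),\qquad I_+=\frac{\beta\,bD^2}{(1+A)^2}+O(1).
\end{equation}
Except in case (d), we may integrate \eqref{eq:limit} against $e^{y/2}Q'$, which solves the adjoint equation. This gives $\int Q^pQ'\bar g=0$, so $\bar g$ is constant and $g'(0)\to0$. In case (d) the same conclusion follows from \eqref{eq:I+} and \eqref{eq:I}. The bounded solutions of \eqref{eq:limit} are then
\begin{equation}\label{eq:fbar}
\bar f=e^{-y/2}\Big(\frac{\bar g}r\,Q+cQ'\Big),\qquad c\in\mathbb C .
\end{equation}

In cases (b), (c), (d) we have $\bar g=0$, and $1+A+DA_1=(1+A)^2+o(1)$ is bounded. In case (b), \eqref{eq:I+} gives $bD\to0$. In all three cases \eqref{eq:I-} then gives $f_-\to0$. Hence $c=0$, which contradicts \eqref{eq:norm}.

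\medskip\noindent\textbf{Step 5: The case (a).}
Here $|A|\to\infty$ and $\arg A\to\pm\pi/4$. Let $\phi:=e^y(U'+\frac\beta rU)$. We have $|\phi|\le C\min(1,e^y)$, $\phi\to e^{y/2}Q'$, and
\[
\phi''-\phi'+pV\phi=e^yUV(H'+\beta)=O(D^{-1}e^{-2\theta|y|}).
\]
We integrate against $\phi$ the equation
\[
(\partial_y^2+\partial_y+pV)\Big(f-\frac{g(0)}rU\Big)=\omega f+UV\,(g-g(0)).
\]
By \eqref{eq:I+} and \eqref{eq:affine}, $|g-g(0)|\le C|A|D^{-1}e^{\theta|y|}$. We obtain $\omega\int\phi f=O(|A|/D)$, that is, $\int\phi f=O(1/|A|)$. So $c=0$ in \eqref{eq:fbar}, and $\bar g\ne0$ by \eqref{eq:norm}.

Finally we add \eqref{eq:I+} and \eqref{eq:I-}. Since $DA_1\sim D\omega\sim A^2$, \eqref{eq:I} gives
\[
2A\,\bar g\,(1+o(1))=\beta\,\bar g\,DA^{-2}(1+o(1)).
\]
Hence $2A^3/(\beta D)\to1$. This is impossible, because $\arg A^3\to\pm3\pi/4$.
\end{proof}

\begin{prop}\label{prop:front}
Let $D\ge D_0$ and $0<\eta\le1/(2D)$. For all large finite $q$, the fronts in $\cF_{D,q}$ are nondegenerate.
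\end{prop}

\begin{proof}
Let $q\to\infty$, and extract a convergent sequence of fronts by Lemma~\ref{lem:front}(ii). After conjugation by the weights, the coefficients of $\cL$ that depend on $q$ are
\[
pV,\qquad \varpi U^pF'(H),\qquad rU^{r-1}G(H)/\varpi,\qquad U^rG'(H).
\]
They converge uniformly on $\R$, by Lemma~\ref{lem:front}(i) and the bound $F+|F'|\le C|y|^{-3}$ for $y\le-C$. So $\cL$ differs from its limit by a bounded operator whose norm tends to $0$. For large $q$, its spectrum in a small disc around $0$ therefore has total multiplicity two, and there is no other spectrum on $i\R$. This multiplicity is exhausted by $Z_0$ and $Z_1$, which proves \textbf{(S1)}.

The projections $\Pi_c$, the operators $\cL\Pi_c=-\pi_1(\cdot)Z_0$, and the vectors $\cL(0,1)$ and (if $r\ge4$) $\cL(1,0)$ converge in norm. So \textbf{(S2)} persists as well.
\end{proof}

\section{Global existence vs.\ blow-up}\label{s:proofs}

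\subsection{Global existence for small data}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
By comparison, $v^\sigma\ge\underline v:=\min(\min v_0,\varrho_2)$. The constant $\underline v^{\,q/r}$ is then a supersolution of the equation for $u^\sigma$. It lies above $\sigma u_0$ for small $\sigma$.
\end{proof}

\subsection{Global existence for large data}

We first identify the threshold to be crossed. The next lemma uses the functional of \cite{Jia,LCQ}, in the spirit of \cite{LPS}, and we claim no novelty for it.

\begin{lemma}\label{lem:threshold}
There is $v_*=v_*(n,p,q,s,d_1,d_2,\tau)$ such that any maximal solution with $v\ge v_*$ from some time on is global.
\end{lemma}

\begin{proof}
Let $\alpha:=pn$. Choose $b\in(0,1)$ so small that $\alpha b(1+D)^2\le4D(\alpha-1)(b+1)$. In the derivative of $J:=\int_\Omega u^\alpha v^{-b}$, the gradient terms then form a nonpositive quadratic form. Hence, when $v\ge v_*$,
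\[
J'\le C(1+J)+\int_\Omega u^{\alpha+r}v^{-b-q}\Big(\alpha-\frac b\tau v^m\Big).
\]
With $v_*:=(\alpha\tau/b)^{1/m}$, the last integral is nonpositive. So $J$ is bounded on bounded time intervals, and so is $u^pv^{-q}$ in $L^n(\Omega)$. The $L^n$--$L^\infty$ estimate of the heat semigroup then bounds $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
Consider $(\sigma^{-1}u^\sigma,v^\sigma)(\sigma^{-r}t,x)$. This pair starts from $(u_0,v_0)$. It solves the kinetic system of \eqref{eq:first-integral}, up to diffusion, linear and source terms whose coefficients tend to $0$ as $\sigma\to\infty$.

By \eqref{eq:first-integral}, the kinetic solution with these data is global, and its second component exceeds $v_*+1$ on $\overline\Omega$ at some time $t^*$. The Neumann heat semigroup is strongly continuous on $C(\overline\Omega)$. So Duhamel's formula and Gronwall's lemma show that the rescaled pair exists up to $t^*$ for large $\sigma$, and converges uniformly to the kinetic solution.

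Thus $v^\sigma(\sigma^{-r}t^*,\cdot)\ge v_*$ for large $\sigma$. Since $\varrho_2\ge v_*$, this inequality persists by comparison, and Lemma~\ref{lem:threshold} applies.
\end{proof}

\subsection{Blow-up may occur}

We prove Theorem~\ref{th:main} for \eqref{eq:ah}, with $x_*=0$. Solutions are extended to $x\in\R$ by even reflections.

\paragraph*{Proof outline.}
We follow the front through a sequence of frames, each lasting one unit of its own time scale.

\emph{(i) Outside the front.} Barriers control the solution behind and ahead of the front (Lemma~\ref{lem:outer}).

\emph{(ii) Inside the front.} The linearized equation gives the change of width in one step, in terms of the values of $a$ and $h$ ahead (Lemma~\ref{lem:step}).

\emph{(iii) Shooting.} Finitely many unstable directions are removed by a degree argument, as in \cite{BK,MZ}.

The idea of driving a concentrating wave by a prepared profile ahead of it appears in the work of Martel, Merle and Rapha\"el \cite{MMR} on the critical generalized KdV equation.

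\paragraph*{Choice of the constants.}
Fix $D\ge D_0$. Fix $\vartheta=\vartheta(p)\in(0,1]$ such that $a\mapsto a^r$ is locally $C^{1,\vartheta}$ on $[0,\infty)$, and such that $\kappa\ge1+\vartheta$ if $r<4$. Set
\[
N:=72\cdot2^\gamma(p\kappa+1)D,\qquad \eta:=\vartheta/(8N).
\]
Take $q$ so large that Proposition~\ref{prop:front} gives a nondegenerate front $W$, that $k\ge3$, and that $1+(H_\infty-1)/q\ge\frac12$. This defines $q_0$.

Let $\Pi_s$, $\Pi_c$, $\Pi_u$ be the stable, center and unstable spectral projections of $\cL$. On the range of $\Pi_s$ we use an equivalent norm for which $e^{\cL}$ is a strict contraction. The range $E_u$ of $\Pi_u$ has finite dimension. We give it a scalar product such that $\langle\cL\psi,\psi\rangle\ge c|\psi|^2$, with $c>0$.

By \textbf{(S2)}, the function
\[
\Phi(z):=2z\,\mathbf 1_{r\le4}-c_az^{2/r}\,\mathbf 1_{r\ge4}
\]
is not constant. Choose $0<z_1<z_2\le2z_1$ with $\Phi(z_1)\ne\Phi(z_2)$, and define $\alpha$ and $\eps_*$ by
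\begin{equation}\label{eq:alpha}
c_h\alpha=-\tfrac12\big(\Phi(z_1)+\Phi(z_2)\big),\qquad |c_h|\,\eps_*=\tfrac14|\Phi(z_2)-\Phi(z_1)|.
\end{equation}
Let
\[
\cB:=\{\psi\in E_u:|\psi|\le1\}\times[z_1,z_2]\times[-\eps_*,\eps_*],
\]
and let $\cB'$ be this box dilated by $11/10$ about its center.

A large constant $M$ will be fixed below. The last parameter to be chosen is a small $\delta_0>0$. Each $o(\cdot)$ refers to $\delta_0\to0$, and is uniform in the step and in the shooting parameters. The constants $c,C$ do not depend on these.

\paragraph*{Initial data.}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$. Let $h^\flat$ be smooth, constant near $\partial\Omega$, equal to $H_\infty+\alpha x$ near $0$, and such that $|h^\flat-H_\infty|\le\frac14$. Let $w_0$ be smooth, with $w_0=1$ for $x\ge-2\delta_0$, $w_0\asymp(\delta_0/|x|)^\kappa$ for $x\le-2\delta_0$, and $|w_0'|\le C/\delta_0$.

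Given $\p=(\psi,z,\eps)\in\cB'$, we set $\lambda_0:=z\delta_0^\gamma$, $y:=(x+\delta_0)/\lambda_0$ and
\[
(f,g):=M\delta_0\,\chi\Big(|y|\big/\sqrt{\log(1/\delta_0)}\Big)\,\psi(y).
\]
The initial data are
\begin{equation}\label{eq:data}
a_0:=1+\lambda_0^{-2/r}\big(w_0(x)U(y)+f(y)\big),\qquad h_0:=h^\flat(x)+\eps\delta_0+H(y)-H_\infty+g(y).
\end{equation}
The functions $f,g$ and their first derivatives are $o(1)\,U$. So the corresponding $u_0,v_0$ are smooth and positive.

\paragraph*{The frames.}
We start from $t_0:=0$, $X_0:=-\delta_0$ and $\lambda_0$. Given $t_j$, $X_j=-\delta_j$ and $\lambda_j$, we set $t_{j+1}:=t_j+\lambda_j^2$, $Y_j:=N\log(1/\delta_j)$ and
\[
W_j(\varsigma,y):=\big(\lambda_j^{2/r}a,\,h\big)\big(t_j+\lambda_j^2\varsigma,\ X_j+\lambda_j(y+\varsigma)\big),\qquad 0\le\varsigma\le1 .
\]
The state ahead of the front is $\e_j:=W_j(0,2Y_j)-(0,H_\infty)$. If $r<4$, we replace the first component of $\e_j$ by $0$. The perturbation of the front is
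\[
\hat\xi_j(\varsigma):=W_j(\varsigma,\cdot)-W-\e_j,\qquad \xi_j(\varsigma):=\chi(y/Y_j)\,\hat\xi_j(\varsigma)\in\cX .
\]
On the support of the cutoff, $e^{\eta y}\le\delta_j^{-\vartheta/2}$. The next frame is defined by
\begin{equation}\label{eq:next}
\lambda_{j+1}:=\lambda_j\big(1-\pi_1(\xi_j(1))\big),\qquad X_{j+1}:=X_j+\lambda_j\big(1-\pi_0(\xi_j(1))\big).
\end{equation}
The quantities to be kept in $\cB$ are
\[
\p_j=(\psi_j,z_j,\eps_j):=\Big(\frac{\Pi_u\xi_j(0)}{M\delta_j},\ \frac{\lambda_j}{\delta_j^\gamma},\ \frac{h(t_j,0)-H_\infty}{\delta_j}\Big).
\]
From \eqref{eq:data} we get $\xi_0(0)=M\delta_0\psi+o(\delta_0)$ in $\cX$, and $\p_0=\p+o(1)$.

Let $X(t)=-\delta(t)$ be the piecewise affine function with $X(0)=X_0$ and $X(t_{j+1})=X_j+\lambda_j$. We set
\[
\ell(t):=z_1\delta(t)^\gamma,\qquad \tilde y:=(x-X(t))/\ell(t).
\]

\begin{lemma}[Outside the front]\label{lem:outer}
Fix $M'>0$. Suppose that $\p_0,\dots,\p_j\in\cB'$ and that the solution exists up to a time $t_*\in[t_j,t_{j+1}]$. Suppose also that $\|\xi_i(\varsigma)\|+|\e_i|\le M'\delta_i$ up to that time. If $\delta_0$ is small, then for $t\le t_*$ and $x\in\Omega$ we have $H_\infty-1\le h\le C\delta^{-2\gamma}$, and
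\begin{align}
&a\asymp|x|^{-\kappa},\qquad (1+h/q)^{s+1}\ge c\min(|\tilde y|,|x|^{1-\gamma})&&\text{if }\tilde y\le0,\label{eq:behind}\\
&a\le C\big(1+\delta^{-\kappa}e^{-\tilde y/10}\big)&&\text{if }\tilde y\ge0,\label{eq:ahead}\\
&|a-1|+|a_x|+|h-h^\flat|+|h_x-h^\flat_x|=o(1)&&\text{if }\tilde y\ge\tfrac N3\log(1/\delta).\label{eq:far}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:next}, $\dot X=(1+o(1))/\lambda_i$ on $(t_i,t_{i+1})$. Hence
\[
\tfrac12\le\lambda_i/\ell\le3,\qquad \tfrac13\le\ell\dot X\le2,\qquad t\le C\delta_0^{\gamma+1},\qquad \int_0^t\delta^{-2}\le C\delta_0 .
\]
For each fixed $R$, the assumption gives $W_i=W+o(1)$ in $\{|\tilde y|\le R\}$. The lower bound on $h$ follows from $v\ge e^{-t/\tau}\min v_0$. Each comparison below concerns one equation of \eqref{eq:ah}, the other unknown being frozen.

\medskip\noindent\textbf{Step 1: The overshoot behind the front.}
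In $\{x\le X(t)\}$, the function $ce^{-t}|x|^{-\kappa}$ is convex and increasing in $x$. It is therefore a subsolution for $a$, including at the left end of $\Omega$. For small $c$ it lies below $a$ at $t=0$ and at $x=X(t)$. So $a\ge c|x|^{-\kappa}$ there, and $\hat v:=1+h/q$ satisfies
\[
\hat v_t-D\hat v_{xx}+\hat v/\tau\ge c\,|x|^{-2\gamma}\,\hat v^{-s}.
\]
The time elapsed since the passage of the front, in local units, is measured by
\[
\Theta:=\big(|x|^{\gamma+1}-\delta(t)^{\gamma+1}\big)\,|x|^{-2\gamma}.
\]
We have
\[
\Theta\asymp\min(|\tilde y|,|x|^{1-\gamma}),\qquad \Theta_t\asymp|x|^{-2\gamma},\qquad \Theta_x^2+(1+\Theta)|\Theta_{xx}|\le C|x|^{-2\gamma}.
\]
So $c'(1+\Theta)^{1/(s+1)}$ is a subsolution for small $c'$. It lies below $\hat v$ at $t=0$, by Lemma~\ref{lem:front}(i). It also does at both ends of the region, where $\Theta$ is bounded. This proves the bound on $h$ in \eqref{eq:behind}. Since $k\ge3$, it follows that $F(h)\le C(1+\Theta)^{-3}$.

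We insert this bound in the equation for $a$. In $\{\tilde y\le-R\}$, let
\[
\bar a:=C_1|x|^{-\kappa}\exp\Big(C_2x^2+C_3\int_0^t\delta^{-2}-\frac1{1+\Theta}\Big).
\]
We choose $C_1$, independent of $R$, so that $\bar a\ge a$ at $t=0$ and at $\tilde y=-R$. We choose $C_2$ so that $\bar a_x\le0$ at the left end of $\Omega$. As long as $C_3\int_0^t\delta^{-2}\le1$,
\[
\frac{\bar a_{xx}+F(h)\bar a^p+\tilde\varrho_1}{\bar a}\le C_*\Big(\frac1{x^2}+\frac{|x|^{-2\gamma}}{(1+\Theta)^3}\Big),\qquad
\frac{\bar a_t}{\bar a}\ge\frac{C_3}{\delta^2}+c_*\frac{|x|^{-2\gamma}}{(1+\Theta)^2},
\]
where $c_*,C_*$ do not depend on $R$ or $C_3$. For $R$ large, the points of the region where $1+\Theta<C_*/c_*$ satisfy $|x|\ge c$. So $\bar a$ is a supersolution for $C_3$ large and then $\delta_0$ small. This completes \eqref{eq:behind}.

\medskip\noindent\textbf{Step 2: Ahead of the front.}
Let $E:=\delta^{-\kappa}e^{-\tilde y/10}$ in $\{\tilde y\ge R\}$. We have $\tilde y_t=-(\dot X/\ell)\big(1-\gamma(x-X)/\delta\big)$. Where $x-X\le\delta/(2\gamma)$, this gives
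\[
E_t-E_{xx}\ge\Big(\frac1{60}-\frac1{100}\Big)\frac E{\ell^2}\ge2^pF(H_\infty-1)\,E^p
\]
for $R$ large, because $E^r\le\delta^{-2\gamma}e^{-R/10}$. Elsewhere $E$ and its derivatives are $O(\delta^{-C}e^{-c/\delta})=o(1)$. Hence $(2+x^2)e^{C_4t}+E$ is a supersolution for $C_4$ large, including at the right end of $\Omega$. Since $U\le Ce^{-y}$, it lies above $a$ at $t=0$ and at $\tilde y=R$, for $R$ large. This proves \eqref{eq:ahead}. Now $a^r\le C\delta^{-2\gamma}$ in $\Omega$, and the upper bound on $h$ follows.

\medskip\noindent\textbf{Step 3: Far ahead.}
Put $c_0:=1/(12D)$. Let $(w,d,b)$ be either $(a-1,1,1)$ or $(h-h^\flat-\eps\delta_0,D,1/\tau)$. By \eqref{eq:data} and the first two steps,
\[
|w_t-dw_{xx}+bw|\le C+C\delta^{-p\kappa}e^{-c_0\tilde y},\qquad (|w|+|w_x|)\big|_{t=0}\le C\delta_0^{-p\kappa}e^{-c_0\tilde y}.
\]
Let $\mathcal G_t$ be the Gaussian kernel of $\partial_t-2D\partial_{xx}$. By reflection, the Neumann and Dirichlet kernels of $\partial_t-d\partial_{xx}$ in $\Omega$ are at most $C\mathcal G_t$ for $t\le1$. Their $x$-derivatives are at most $Ct^{-1/2}\mathcal G_t$ in absolute value.

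Fix $(t,x)$ as in \eqref{eq:far}, and let primes denote values at a time $t'<t$. We have $t-t'\le3\ell'(x-X')$. Therefore the convolution of $e^{-c_0\tilde y'}$ with $\mathcal G_{t-t'}$, evaluated at $x$, equals
\[
\exp\Big(-c_0\frac{x-X'}{\ell'}+2Dc_0^2\frac{t-t'}{\ell'^2}\Big)\le\exp\Big(-\frac{c_0}2\,\frac{x-X'}{\ell'}\Big).
\]
Moreover $(x-X')/\ell'\ge2^{-\gamma}\frac N3\log(1/\delta')$. Indeed, either $\delta'\le2\delta$ and then $\ell'\le2^\gamma\ell$, or $x-X'\ge\delta'/2$. By the choice of $N$, the convolution is thus at most $\delta'^{\,p\kappa+1}$. Duhamel's formula gives $|w|+|w_x|\le C(\delta_0+\sqrt t)$, which proves \eqref{eq:far}.
\end{proof}

\begin{lemma}[One step]\label{lem:step}
Let $M$ be large and then $\delta_0$ small. If $\p_0,\dots,\p_j\in\cB'$, then the solution exists up to $t_{j+1}$, Lemma~\ref{lem:outer} applies up to that time, and
\begin{align}
|\psi_{j+1}-e^{\cL}\psi_j|&\le C_0/M,\label{eq:psi}\\
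\log(z_{j+1}/z_j)&=\delta_j\big(\Phi(z_j)+c_h(\alpha-\eps_j)+o(1)\big),\label{eq:z}\\
\eps_{j+1}-\eps_j&=(\lambda_j/\delta_j)\,(\eps_j+o(1)),\label{eq:eps}
\end{align}
where $C_0$ does not depend on $M$.
\end{lemma}

\begin{proof}
We argue by induction on $j$, proving at the same time that
\begin{equation}\label{eq:induction}
\|\Pi_s\xi_j(0)\|\le M\delta_j,\qquad \Pi_c\xi_j(0)=o(\delta_j).
\end{equation}
This holds for $j=0$. We drop the index $j$ from $\delta,\lambda,Y,\xi,\hat\xi,\e$. By \eqref{eq:far} at time $t_j$,
\begin{equation}\label{eq:e}
\e=\delta\,\big(z_j^{2/r}\mathbf 1_{r\ge4},\ \eps_j-\alpha\big)+o(\delta).
\end{equation}
Let $M'$ be large compared to $M$. We work on the maximal subinterval of $\varsigma\in[0,1]$ on which the solution exists and $\|\xi(\varsigma)\|+|\e|\le M'\delta$. Lemma~\ref{lem:outer} applies there.

\medskip\noindent\textbf{Step 1: The equation for $\xi$.}
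For $Y\le y\le5Y$, \eqref{eq:far} gives $|\partial_yW_j|\le C\lambda$, and the reaction terms in the rescaled system are $O(\lambda^2)$. Integrating this system against a fixed bump function shows that $W_j(\varsigma,2Y)$ varies by $O(\lambda)$ during the step. In the same region, $W-(0,H_\infty)$ and $W'$ are $O(\delta^2)$. If $r<4$, the first component of $W_j$ is $O(\delta^\kappa)$. Hence
\begin{equation}\label{eq:flat}
|\hat\xi|+|\partial_y\hat\xi|\le C\delta^{1+\vartheta}Y,\qquad Y\le y\le5Y .
\end{equation}
We claim that
\begin{equation}\label{eq:xi}
\partial_\varsigma\xi=\cL\xi+\cL\e+o(\delta)\quad\text{in }\cX .
\end{equation}
The commutator of $\cL$ with the cutoff is $o(\delta)$ by \eqref{eq:flat}, and so is $(1-\chi(y/Y))\cL\e$. The linear and source terms of \eqref{eq:ah} carry a factor $\lambda^2$, and contribute $O(\lambda^2\delta^{-\vartheta/2})$.

It remains to bound the remainder in the first order Taylor expansion of $(a^pF(h),a^rG(h))$ at $W$. Fix a large $R$. We distinguish three regions.
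\begin{itemize}
\item For $-R\le y\le4Y$, we have $|W_j-W|\le C_R\delta$. The contribution to the norm is at most $C_R\delta^{1+\vartheta/2}$.
\item For $-\delta^{-1/2}\le y\le-R$, we use \eqref{eq:behind} and Lemma~\ref{lem:front}(i). On the segment from $W$ to $W_j$, the first component is bounded and $(1+h/q)^{s+1}\ge c|y|$. The Jacobian matrix $J$ of the nonlinearity thus satisfies
\[
|J_{11}|+\varpi|J_{12}|+|J_{21}|/\varpi+|J_{22}|\le C/|y|.
\]
The contribution is at most $C\delta/R$.
\item For $y\le-\delta^{-1/2}$, the remainder is $O(\delta^{-C}\varpi)$. The weight $e^{\eta y}$ makes its contribution $o(\delta)$.
\end{itemize}
Since $R$ is arbitrary, \eqref{eq:xi} follows. Duhamel's formula now improves the bound by $M'\delta$, and the solution stays bounded by Lemma~\ref{lem:outer}. So the subinterval is all of $[0,1]$, and
\begin{equation}\label{eq:duhamel}
\xi(1)=e^{\cL}\xi(0)+\int_0^1e^{\varsigma\cL}\cL\e\,d\varsigma+o(\delta),\qquad \|\partial_y\xi(1)\|\le C\delta .
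\end{equation}

\medskip\noindent\textbf{Step 2: Change of frame.}
Write $\pi_i$ for $\pi_i(\xi(1))=O(\delta)$. To obtain $W_{j+1}(0,y)$, we evaluate $W_j(1,\cdot)$ at $(1-\pi_1)y-\pi_0$ and multiply its first component by $(1-\pi_1)^{2/r}$.

This operation turns $W$ into $W-\pi_0Z_0-\pi_1Z_1+O(\delta^2(1+y^2))$. It changes $\xi(1)$ by $o(\delta)$ in $\cX$: we use the gradient bound in \eqref{eq:duhamel} for $y\ge-\delta^{-1/2}$, and the weight for $y\le-\delta^{-1/2}$. By \eqref{eq:flat}, updating $\e$ and the cutoff also costs $o(\delta)$. Therefore
\[
\xi_{j+1}(0)=(I-\Pi_c)\,\xi(1)+o(\delta),\qquad \delta_{j+1}=\delta-(1+o(1))\lambda .
\]
The integral in \eqref{eq:duhamel} is $O(\delta)$, with a constant independent of $M$. For $M$ large we obtain \eqref{eq:psi}, as well as \eqref{eq:induction} at rank $j+1$.

\medskip\noindent\textbf{Step 3: The two slow variables.}
Since $\pi_1\circ e^{\varsigma\cL}=\pi_1$, \eqref{eq:induction}, \eqref{eq:e} and \eqref{eq:duhamel} give
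\[
\log(\lambda_{j+1}/\lambda_j)=-\delta\big(c_az_j^{2/r}\mathbf 1_{r\ge4}+c_h(\eps_j-\alpha)+o(1)\big).
\]
On the other hand $\gamma\log(\delta/\delta_{j+1})=\delta\,(2z_j\mathbf 1_{r\le4}+o(1))$. Adding these two relations yields \eqref{eq:z}.

By \eqref{eq:far}, we have $h_x=\alpha+o(1)$ and $h_t-Dh_{xx}=O(1)$ for $|x|\le\lambda$. Let $\varphi$ be an even bump function of mass one and width $\lambda$. Then
\[
h(t,0)=\int h\varphi+o(\lambda),\qquad \frac d{dt}\int h\varphi=-D\int(h_x-\alpha)\varphi'+O(1)=o(1/\lambda).
\]
So $h(t_{j+1},0)-h(t_j,0)=o(\lambda)$, which gives \eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first show that, for some $\p\in\cB'$, all the $\p_j$ belong to $\cB$.

Suppose that $\Phi(z_1)<\Phi(z_2)$. We join the points $\p_j$ by a continuous path. We interpolate $z$ and $\eps$ linearly, and set
\[
\psi(j+\varsigma):=e^{\varsigma\cL}\psi_j+\varsigma\,(\psi_{j+1}-e^{\cL}\psi_j),\qquad 0\le\varsigma\le1 .
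\]
By \eqref{eq:psi}, $\psi'=\cL\psi+O(1/M)$. For $M$ large, $|\psi|$ is thus increasing whenever it is close to $1$. By \eqref{eq:alpha} and \eqref{eq:z}, $z$ decreases near $z_1$ and increases near $z_2$. By \eqref{eq:eps}, $|\eps|$ increases near $\eps_*$. Hence a path that touches $\partial\cB$ leaves $\cB$ at once.

Assume that every path starting in $\cB$ leaves it. By continuous dependence on the initial data, the exit point is continuous in $\p$. We map $\p$ to this point if $\p_0\in\cB$, and to the radial projection of $\p_0$ onto $\partial\cB$ otherwise. This defines a continuous map $\cB'\to\partial\cB$. Since $\p_0=\p+o(1)$, its restriction to $\partial\cB'$ has degree one, which is impossible.

If $\Phi(z_1)>\Phi(z_2)$, then \eqref{eq:z} pushes $z$ inward near both ends of $[z_1,z_2]$. We then fix $z=(z_1+z_2)/2$ in \eqref{eq:data}, and apply the same argument to $(\psi,\eps)$ alone.

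For the parameter so obtained, $\delta_{j+1}=\delta_j-(1+o(1))z_j\delta_j^\gamma$ tends to $0$. Since $-\dot\delta\asymp\delta^{-\gamma}$, the times $t_j$ increase to some $T<\infty$, and
\[
\delta(t)\asymp(T-t)^{1/(\gamma+1)}.
\]
Lemma~\ref{lem:outer} holds on $[0,T)$. It gives (ii), (iii), and $\|a(t,\cdot)\|_{L^\infty}\asymp\delta(t)^{-\kappa}$. The last relation is (i), because $\kappa/(\gamma+1)=\max\big(\frac4{3r},\frac2{r+2}\big)$. Data that also satisfy the Neumann conditions are obtained by restarting the solution at a small positive time.
\end{proof}

\end{document}
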